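# The relevance threshold of aperiodic extended surface perturbations in layered Ising models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider semi-infinite Ising systems whose couplings are perturbed by $a\,u_l\,l^{-\kappa}$ at distance $l$ from the surface. Here $u_l=\pm1$ is a substitution sequence with zero mean and wandering exponent $\omega$. Turban proposed that the perturbation is relevant below $\kappa=\max(\omega-1+1/\nu,\;1/\nu-1/2)$. For a family of layered mean-field Ising models realizing every $\nu\ge1/2$, we prove that the threshold is instead
$$\kappa_{\rm c}=\max\Big(\omega-1+\frac1\nu,\;\frac1{2\nu}\Big).$$
The two expressions agree for all $\omega$ only at $\nu=1$. Below the threshold we determine the scaling dimension of $a$. On the new marginal line $\kappa=1/(2\nu)$ we obtain the exact surface magnetization exponent in terms of the diffraction measure of the sequence. For the Ising quantum chain, we find the true amplitude of the essential singularity, which oscillates log-periodically when the fluctuations dominate. We also find the scaling of the critical gap in the relevant region, which differs from the expected $1/L$.

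## 1 Introduction

A weak change of the couplings in a few boundary layers does not affect an ordinary surface transition. Hilhorst and van Leeuwen (HvL) [1] found that a change decaying as $l^{-\kappa}$ into the bulk can do so. Cordery and Burkhardt [2] explained that such a perturbation is relevant when $\kappa<1/\nu$, where $\nu$ is the bulk correlation length exponent.

Turban [3] gave the perturbation an aperiodic sign $u_l$ with zero mean. Luck's argument [4] then yields the first-order threshold $\omega-1+1/\nu$. In the Ising quantum chain, where $\nu=1$, Turban found that terms of order $a^2$ are also relevant when $\kappa<1/2$. Keeping the diagonal part of second-order perturbation theory, and explicitly discarding the rest, he proposed for general $\nu$ the threshold
$$\kappa_{\rm T}=\max(\omega-1+1/\nu,\;1/\nu-1/2).\tag{1.1}$$
The value $1/\nu-1/2$ reappears in later work on random signs [5]. As far as we know, (1.1) has been tested only at $\nu=1$.

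We solve the problem in layered mean-field models with arbitrary $\nu\ge1/2$, for every primitive substitution, and find that (1.1) must be replaced by
$$\kappa_{\rm c}=\max(\omega-1+1/\nu,\;1/(2\nu)).\tag{1.2}$$
For $\nu<1$, Eq. (1.1) declares some irrelevant perturbations relevant. For $\nu>1$ it misses some relevant ones. We also replace the constant effective amplitude used in [3] for the chain by an exact calculation.

Non-decaying aperiodic modulations were studied in mean-field theory in [6]. The closest rigorous work concerns linear operators with potentials of indefinite sign. For the nearest-neighbour Laplacian on the half-line, Damanik, Hundertmark, Killip and Simon [7] showed that decay slower than $1/l$ produces infinitely many bound states, and that the potential $a(-1)^l/l$ has a finite threshold amplitude; see also [8]. This anticipates the value $\kappa_{\rm c}=1$ for $\nu=1/2$ and bounded fluctuations, and one of our trial functions is theirs. Maz'ya and Verbitsky [9] characterized the indefinite potentials that are form bounded by $-\Delta$ or $\sqrt{-\Delta}$. Our pointwise estimates use the corrector method of homogenization theory [10].

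Section 2 describes the sequences and motivates (1.2). Section 3 proves the criterion. Section 4 treats the quantum chain, and Section 5 discusses the scope of the results. The technical estimates are in Appendices A and B.

## 2 Fluctuations of the sequence and relevance criterion

Let $S$ be a primitive substitution with a fixed point, $M$ its matrix and $\Lambda>1$ the leading eigenvalue. The sequence $u_l=\pm1$, $l\ge1$, is obtained by replacing each letter of the fixed point by a fixed non-empty word of signs. We assume that $u$ has zero mean.

The word coding $S^n(i)$ is called a *block* of level $n$ and type $i$. The block sums form a row vector $v_n=v_0M^n$. Put
$$\vartheta=\lim_n\|v_n\|^{1/n}<\Lambda,\qquad \omega=\frac{\ln\vartheta}{\ln\Lambda}\in[-\infty,1),\qquad \omega_+=\max(\omega,0).$$
Generically $\vartheta$ is the modulus of the second eigenvalue. Write $D(x)=\sum_{1\le l\le x}u_l$. The following facts are essentially known [11]; Appendix A gives the short proofs.

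**Lemma 1.** *Let $\epsilon>0$.*

*(i) For every interval $I$, $|\sum_{l\in I}u_l|\le C_\epsilon|I|^{\omega_++\epsilon}$. If $\omega<0$, these sums are bounded.*

*(ii) If $\omega>0$ and $N$ is large, every interval of length $N$ contains a subinterval with sum at least $N^{\omega-\epsilon}$ and one with sum at most $-N^{\omega-\epsilon}$.*

*(iii) Suppose that, after replacing $S$ by a power if necessary,*
$$\vartheta>1\quad\text{and}\quad \vartheta^{-n}v_n\to v\ne0.\tag{2.1}$$
*Then (i) and (ii) hold with $\epsilon=0$, up to constant factors. Moreover $\vartheta^{-n}D(\Lambda^nx)$ converges locally uniformly to a continuous function $\Delta(x)$. This function satisfies $\Delta(\Lambda x)=\vartheta\Delta(x)$ and is monotone on no interval.*

All four sequences used in [3] satisfy (2.1).

We extend $u$ to $l\le0$ within its subshift, which is minimal and uniquely ergodic [12]. Call a sequence *regular* if its $l$-th term is a continuous function of $u$ shifted by $l$. The averages of a regular sequence over long intervals converge, uniformly in position, to a mean $\langle\cdot\rangle$. The diffraction measure $\mu$ is the probability measure on $[-\pi,\pi)$ defined by
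$$\langle u_lu_{l+k}\rangle=\int e^{ikq}\,d\mu(q).$$
It has no atom at $0$.

The following heuristic argument motivates (1.2) and is not used in the proofs. Averaged at scale $l$, the perturbation is of size $a\,l^{\omega-1-\kappa}$, which gives the first-order threshold. In addition, a modulation of constant amplitude $a$ generically shifts the critical coupling by $O(a^2)$. A decaying modulation therefore generates a smooth HvL term $a^2l^{-2\kappa}$, as observed for the chain in [3,5]. Such a term is relevant when $2\kappa<1/\nu$.

## 3 Layered Ising models with arbitrary $\nu$

### 3.1 Model and main result

Fix $0<\sigma\le1$ and $0<\gamma<1/2$, and put $s=2\sigma$. The interlayer couplings $J(k)$ are defined by
$$\sum_{k\in\mathbb Z}J(k)e^{ikq}=1-h(q),\qquad h(q)=\gamma(2-2\cos q)^\sigma .$$
They are even and non-negative, with $J(0),J(1)>0$. For $\sigma=1$ only neighbouring layers interact. For $\sigma<1$, $J(k)\asymp|k|^{-1-s}$. Here $\asymp$ means that the ratio lies between two positive constants, and $c,C$ will denote positive constants.

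The couplings within layer $l$ are perturbed by $V_l=a\,u_l\,l^{-\kappa}$, with $\kappa>0$ and $|a|\le J(0)$. The layer magnetizations obey the mean-field equations
$$m_l=\tanh\Big[\lambda\Big(\sum_{l'\ge1}J(l-l')m_{l'}+V_lm_l\Big)\Big],\qquad l\ge1.\tag{3.1}$$
All couplings are ferromagnetic. We take the maximal solution, obtained by iteration from $m\equiv1$, and write $m_{\rm s}=m_1$.

With $t=1-1/\lambda$, the bulk orders for $t>0$. Its susceptibility for $t<0$ is proportional to $1/(h(q)-t)$, so the correlation length perpendicular to the layers has exponent $\nu=1/s$. Thus (1.2) reads $\kappa_{\rm c}=\max(\omega-1+s,\sigma)$. The surface orders at
$$t_{\rm s}=\inf\{t:m_{\rm s}(t)>0\}.$$
Finally, define
$$\Phi(p)=\frac{\Gamma(1+p)\,\Gamma(2\sigma-p)}{\Gamma(1+p-\sigma)\,\Gamma(\sigma-p)},\qquad \Sigma=\int\frac{d\mu(q)}{h(q)} .$$

**Theorem 1.** *Let $u$ be any sequence of Section 2.*

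*(a) (Relevant.) If $\kappa<\kappa_{\rm c}$, then $t_{\rm s}<0$ for every $a\ne0$, and*
$$|t_{\rm s}|=|a|^{1/[\nu(\kappa_{\rm c}-\kappa)]+o(1)}\qquad(a\to0).$$

*(b) (Irrelevant.) If $\kappa>\kappa_{\rm c}$ and $|a|$ is small enough, then $m_{\rm s}=0$ for $t\le0$ and $m_{\rm s}\asymp t$ as $t\downarrow0$, as for $a=0$.*

*(c) (Marginal.) Let $\kappa=1/(2\nu)$ and $\omega<1-1/(2\nu)$. Then $0<\Sigma<\infty$. For small enough $|a|$, $m_{\rm s}=0$ for $t\le0$, and $m_{\rm s}=t^{\beta_{\rm s}+o(1)}$ as $t\downarrow0$, with*
$$\beta_{\rm s}=\tfrac12+\nu\,p(a),\qquad \gamma\,\Phi(p(a))=a^2\Sigma .\tag{3.2}$$
*Here $p(a)$ is the root near $\sigma$.*

Part (a) identifies the scaling dimension of $a$ as $\kappa_{\rm c}-\kappa$. Since $\Phi(\sigma)=0$ and $\Phi'(\sigma)=-\Gamma(\sigma)\Gamma(1+\sigma)$, Eq. (3.2) gives
$$\beta_{\rm s}=1-\frac{a^2\Sigma}{2\gamma\,\Gamma(1+\sigma)^2}+O(a^4).$$

### 3.2 Comparison functions

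Let $H_0=1-J$ act on sequences vanishing for $l\le0$, and let $H=H_0-V$. The off-diagonal entries of $H$ are non-positive. Write $Q[f]=Hf/f$ at the sites where $f>0$.

Either $m\equiv0$ or $m>0$ everywhere. In the second case (3.1) becomes
$$Q[m]=t-(1-t)G(m),\qquad G(x)=\frac{\operatorname{artanh}x}{x}-1 .\tag{3.3}$$
We have $G(x)\ge x^2/3$, and $G(x)\le x^2$ for $x\le1/2$. The next lemma is the usual method of sub- and supersolutions.

**Lemma 2.** *(i) Let $f>0$ with $f(l)\to\infty$. If $Q[f]\ge t$ everywhere, then $m=0$. If $0<t\le1/2$, $Q[f]\ge0$ everywhere and $Q[f]\ge t$ for $l\le N$, then*
$$m_{\rm s}\le\sqrt{6t}\;f(1)\big/\inf_{l>N}f(l).$$

*(ii) Let $F\ge0$ be bounded and non-zero, with $Q[F]\le t'<t$ wherever $F>0$. Then $m\ge c_tF/\sup F$, where $c_t=\min\{1/2,\sqrt{(t-t')/(1-t)}\}$.*

*(iii) If $\Theta$ is convex and homogeneous of degree one, then $H\Theta(f_1,\dots,f_n)\le\sum_i\partial_i\Theta\;Hf_i$. For concave $\Theta$ the inequality is reversed.*

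*Proof.* (i) If $m\neq0$, the ratio $m/f$ attains its maximum at some site $l$, and there $Q[m]\ge Q[f]$. By (3.3) this is impossible where $Q[f]\ge t$. In the second situation it forces $l>N$ and $m_l^2\le6t$. Now use $m_1\le f(1)m_l/f(l)$.

(ii) The function $c_tF/\sup F$ is a subsolution of (3.1), so it lies below the maximal solution.

(iii) We have $\Theta(f(l'))\ge\sum_i\partial_i\Theta(f(l))f_i(l')$, with equality at $l'=l$. Multiply by the entries of $H$ and sum. ∎

For $a=0$ explicit comparison functions are available, as in fractional Hardy inequalities [13]. Define the discrete powers
$$g_p(l)=\frac{\Gamma(l+p)}{\Gamma(l)\Gamma(1+p)}=\prod_{i=1}^{l-1}\Big(1+\frac pi\Big)\asymp l^p,$$
extended by zero to $l\le0$. For $0<p<s$,
$$\frac{H_0g_p}{g_p}=\gamma\,\Phi(p)\,\frac{\Gamma(l)\Gamma(l+p-\sigma)}{\Gamma(l+\sigma)\Gamma(l+p)}.\tag{3.4}$$
The last factor is positive and asymptotic to $l^{-s}$, and $\Phi(p)$ has the sign of $\sigma-p$.

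To prove (3.4), factor $h=\gamma(1-e^{-iq})^\sigma(1-e^{iq})^\sigma$. The generating function of $g_p$ is $z(1-z)^{-1-p}$, so the backward factor maps $g_p$ to $g_{p-\sigma}$. The forward factor multiplies this by ${}_2F_1(-\sigma,l+p-\sigma;l;1)$, which Gauss's formula evaluates. The sums converge absolutely for $p<\sigma$, and the identity extends to $p<s$ by analyticity.

The key step is to absorb the oscillating potential into a bounded factor $e^\chi$.

**Lemma 3.** *Fix $\alpha$ with $\max(0,s-1+\omega_+)<\alpha<s$, and $0\le\delta\le1/2$. Let $1\le L\le\infty$ and $\ell=\min(l,L)$. Suppose that, for some $\eta\le1$,*
$$|a|\,l^{-\kappa}\ell^{\alpha}\le\eta\,l^{-\delta}\quad\text{for all }l\ge1 .$$
*Then there is a sequence $\chi$ with $|\chi(l)|\le C\eta l^{-\delta}$ such that, for $0<p<s$,*
$$Q[g_pe^\chi]=\frac{H_0g_p}{g_p}-W+O(\eta\,l^{-\delta}\ell^{-s}),\tag{3.5}$$
*where, with $d_k=\chi(l+k)-\chi(l)$,*
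$$W(l)=\sum_{k>-l}J(k)\frac{g_p(l+k)}{g_p(l)}\big(e^{d_k}-1-d_k\big).$$
*If $\alpha>\sigma$, then $0\le W\le C\eta^2l^{-2\delta}\ell^{-s}$. The constants do not depend on $a,\eta,L$ or $l$.*

The proof is in Appendix B. The two conditions $\alpha>s-1+\omega$ and $\alpha>\sigma$ produce the two branches of $\kappa_{\rm c}$.

### 3.3 Relevant perturbations

Put $y=\kappa_{\rm c}-\kappa>0$ and fix $0<\epsilon<y$. We show that
$$t_{\rm s}\le-N^{-s}\quad\text{whenever}\quad N\ge N_\epsilon\ \text{ and }\ z:=|a|N^y\ge N^\epsilon.\tag{3.6}$$
It suffices to find $\phi$ supported in $[N,4N]$ with $\langle\phi,H\phi\rangle\le-N^{-s}\|\phi\|^2$. Lemma 2(ii) then applies to the positive ground state of $H$ restricted to that interval.

If $\phi$ is supported there, is bounded by $C$, and has Lipschitz constant $C/n$, then $\|\phi\|^2\le CN$ and
$$\langle\phi,H_0\phi\rangle=\tfrac12\sum_{l,k}J(k)(\phi_{l+k}-\phi_l)^2\le CNn^{-s}.\tag{3.7}$$
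Choose $\epsilon_2\ll\epsilon_1\ll\epsilon$.

*Case $\kappa_{\rm c}=\omega-1+s>\sigma$.* Here $\omega>0$. By Lemma 1(ii), some interval $I\subset[2N,3N]$ satisfies $\operatorname{sgn}(a)\sum_Iu_l\ge N^{\omega-\epsilon_2}$. Let $\zeta=1$ on $I$, falling linearly to zero over a distance $n=N^{1-\epsilon_1}$ on each side. Take $\phi=(l/N)^{\kappa/2}\zeta$, so that
$$\sum V\phi^2=aN^{-\kappa}\sum u\zeta^2 .$$
By summation by parts, the two ramps contribute $O(n^{\omega+\epsilon_2})=o(N^{\omega-\epsilon_2})$ to the last sum. Hence
$$\langle\phi,H\phi\rangle\le N^{1-s}\big(CN^{s\epsilon_1}-\tfrac12zN^{-\epsilon_2}\big).$$

*Case $\kappa_{\rm c}=\sigma$.* Here $\omega_+\le1-\sigma$. Let $\zeta$ be the tent function of height one on $[N,3N]$ and, following [7], take $\phi=\zeta(1+V/4)$. Since $\|H_0\|\le2$ and $|V|\le1$,
$$\langle\phi,H\phi\rangle\le2\langle\zeta,H_0\zeta\rangle-\sum V\zeta^2-\tfrac3{16}\sum V^2\zeta^2
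\le N^{1-s}\big(C+CzN^{\epsilon_2}-cz^2\big).$$
The second inequality uses (3.7) and Lemma 1(i).

In both cases the bracket tends to $-\infty$ with $N$, uniformly in $z\ge N^\epsilon$. This proves (3.6). Therefore $t_{\rm s}<0$ for every $a\neq0$, and $|t_{\rm s}|\ge c|a|^{s/(y-\epsilon)}$ for small $|a|$.

For the converse bound, take $\kappa_{\rm c}<\alpha<s$, $\delta=0$, a small fixed $\eta$, and $L=(\eta/|a|)^{1/(\alpha-\kappa)}$. Lemma 3 with $p=\sigma/2$ gives
$$Q[g_pe^\chi]\ge cl^{-s}-C\eta\,\ell^{-s}\ge-C\eta L^{-s}.$$
By Lemma 2(i), $|t_{\rm s}|\le C|a|^{s/(\alpha-\kappa)}$. Letting $\alpha\downarrow\kappa_{\rm c}$ and $\epsilon\downarrow0$ proves (a).

### 3.4 Irrelevant perturbations

Choose $\kappa_{\rm c}<\alpha<\min(\kappa,s)$ and $\delta=\min(\kappa-\alpha,\sigma/4)$. Apply Lemma 3 with $L=\infty$ and $\eta=|a|$, and put $f_p=g_pe^\chi\asymp l^p$. For small $|a|$,
$$Q[f_{\sigma-\delta}]\ge cl^{-s},\qquad |Q[f_\sigma]|\le C|a|l^{-s-\delta},\qquad Q[f_{3\sigma/2}]\ge-Cl^{-s}.$$
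The first inequality gives $m=0$ for $t\le0$.

Since $g_{\sigma-\delta}\le g_\sigma$, the functions $f_\pm=f_\sigma\pm\frac12f_{\sigma-\delta}$ are comparable to $l^\sigma$. For small $|a|$ they satisfy $Q[f_-]\le0\le Q[f_+]$. For $N\ge1$, put $x=\min(1,l/N)$ and
$$\varphi=\Big(\frac1{f_+}+\frac1{N^\delta f_{\sigma-\delta}}\Big)^{-1},\qquad \tilde\varphi=f_++N^{-\sigma/2}f_{3\sigma/2}.$$
The harmonic mean is concave, so Lemma 2(iii) gives $Q[\varphi]\ge cx^\delta l^{-s}$. By linearity, $Q[\tilde\varphi]\ge-Cx^{\sigma/2}l^{-s}$.

In particular, $Q[\varphi]\ge cN^{-s}$ for $l\le N$. Also $\varphi\ge cN^\sigma$ for $l>N$, and $\varphi\to\infty$. With $t=cN^{-s}$, Lemma 2(i) yields
$$m_{\rm s}\le C\sqrt t\,N^{-\sigma}\le Ct .$$

For the lower bound take $F=f_-^5/(\varphi\tilde\varphi^3)$. Then $F(1)\asymp1$ and $\sup F\asymp N^\sigma$. By convexity, and because $\delta<\sigma/2$,
$$Q[F]\le5Q[f_-]-Q[\varphi]-3Q[\tilde\varphi]\le l^{-s}\big(Cx^{\sigma/2}-cx^\delta\big)\le C'N^{-s}.$$
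With $t=2C'N^{-s}$, Lemma 2(ii) gives $m_{\rm s}\ge ct$. This proves (b).

### 3.5 Marginal perturbations

On the line $\kappa=\sigma$, the term $W$ in (3.5) has the same order as (3.4). Appendix B shows that it can be replaced by its mean.

**Lemma 4.** *Let $\kappa=\sigma$ and $\omega<1-\sigma$. Then $0<\Sigma<\infty$, and the following hold.*

*(i) For small $|a|$ there is a positive $f_0=l^{\sigma/2+o(1)}$ with $Q[f_0]\ge cl^{-s}$ for all $l$.*

*(ii) For $0<p<s$ and $\epsilon>0$ there is a positive $f=l^{p+o(1)}$ such that, for all large $l$,*
$$|l^sQ[f]-\gamma\Phi(p)+a^2\Sigma|\le\epsilon .$$

Part (i) gives $m=0$ for $t\le0$.

Take $p$ slightly below $p(a)$, and $f$ from (ii) with $\epsilon$ small. For large $C$, the function $f+Cf_0$ satisfies $Q\ge cl^{-s}$ at every site. Lemma 2(i) with $t=cN^{-s}$ gives
$$m_{\rm s}\le t^{1/2+p/s+o(1)}.$$

Now take $p$ slightly above $p(a)$, so that $Q[f]\le-cl^{-s}$ outside a finite set. Choose $C$ so large that $\tilde f=\max(f-Cf_0,0)$ vanishes on that set. On its support, $\tilde f=l^{p+o(1)}$ and
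$$H\tilde f\le Hf-CHf_0\le-cl^{-s}\tilde f .$$
Let $f'$ be given by (ii) for $p'=3\sigma/2$, so that $Q[f']\ge-Cl^{-s}$ everywhere. Fix $n>p/(p'-p)$ and put
$$r=\frac{N^{p-p'}f'}{\tilde f+N^{p-p'}f'},\qquad F=\tilde f\,(1-r)^n .$$
The function $x^{n+1}/(x+z)^n$ is convex, so on the support of $\tilde f$
$$Q[F]\le(1+nr)Q[\tilde f]-nrQ[f']\le l^{-s}(-c+Cnr).$$
The right side is negative for $l\le N^{1-o(1)}$. Hence $Q[F]\le N^{-s+o(1)}$. By the choice of $n$, $\sup F\le N^{p+o(1)}$.

At a fixed site $l_0$ of the support, $F(l_0)\to\tilde f(l_0)>0$. Lemma 2(ii) therefore gives $m_{l_0}\ge t^{1/2+p/s+o(1)}$. The inequality $m_l\ge\tanh(\lambda J(1)m_{l+1})$ transfers this bound to $m_{\rm s}$. Letting $p\to p(a)$ from both sides proves (c). ∎

*Example.* For the Thue–Morse sequence and nearest-neighbour couplings, $\Phi(p)=p(1-p)$. The partial sums $D$ have mean $0$ and variance $1/2$, so $\Sigma=1/(2\gamma)$ by Appendix B.2. At $\kappa=1$ and small $|a|$,
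$$\beta_{\rm s}=\frac34+\frac14\sqrt{1-\frac{2a^2}{\gamma^2}} .$$
The perturbation is irrelevant for all $\kappa>1$, whereas (1.1) predicts relevance up to $\kappa=3/2$.

## 4 The Ising quantum chain

We return to the model of [3]. With Pauli operators $X_l,Z_l$,
$$\mathcal H=-\tfrac12\sum_l(\lambda_lZ_lZ_{l+1}+X_l),\qquad\lambda_l=\lambda(1+a\,u_l\,l^{-\kappa}),\qquad 0<|a|<1 .$$
In this section $t=1-\lambda^{-2}$ and $\kappa_{\rm c}=\max(\omega,1/2)$.

### 4.1 Surface magnetization

Peschel's formula [14] reads $m_{\rm s}^{-2}=\sum_{j\ge0}(1-t)^je^{U_j}$, with $U_j=-2\sum_{l\le j}\ln(\lambda_l/\lambda)$. Since $u_l=\pm1$, we have exactly
$$U_j=-2\sum_{l\le j}u_l\operatorname{artanh}(al^{-\kappa})-\sum_{l\le j}\ln(1-a^2l^{-2\kappa}).\tag{4.1}$$
For $\kappa>\kappa_{\rm c}$ both sums converge, by Lemma 1(i) and summation by parts. Then $m_{\rm s}\asymp t^{1/2}$, in agreement with [3].

For $\kappa<\kappa_{\rm c}$, put $\tau=\max(\omega-\kappa,1-2\kappa)\in(0,1)$. When $\tau=\omega-\kappa$ we assume (2.1) and set
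$$\Delta_\kappa(x)=x^{-\kappa}\Delta(x)+\kappa\int_0^x\Delta(z)z^{-\kappa-1}dz .$$
Define
$$\mathcal U(x)=\frac{a^2x^{1-2\kappa}}{1-2\kappa}\,\mathbf 1_{\tau=1-2\kappa}-2a\,\Delta_\kappa(x)\,\mathbf 1_{\tau=\omega-\kappa},$$
where a term is omitted if its indicator vanishes. Then $\mathcal U(\Lambda x)=\Lambda^\tau\mathcal U(x)$.

**Theorem 2.** *If $\mathcal U<0$ on $(0,\infty)$, the surface transition is first order. If $\mathcal U$ is positive somewhere, then as $t\downarrow0$*
$$-2\ln m_{\rm s}\sim\mathcal U^*(t):=\sup_{x>0}\,[\mathcal U(x)-tx]=t^{-\tau/(1-\tau)}\,\Psi(\ln t).$$
*The function $\Psi$ is positive and continuous, with period $(1-\tau)\ln\Lambda$. It is constant if and only if $\kappa<1-\omega$.*

*Proof.* Summation by parts in (4.1) and Lemma 1 give $U_j=\mathcal U(j)+o(j^\tau)$. If $\mathcal U<0$, self-similarity gives $\mathcal U\le-cx^\tau$, and the series for $m_{\rm s}^{-2}$ converges at $t=0$.

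Suppose that $\mathcal U$ is positive somewhere. Self-similarity then gives $\mathcal U^*>0$ and $\mathcal U^*(\Lambda^{\tau-1}t)=\Lambda^\tau\mathcal U^*(t)$. Being finite and convex, $\mathcal U^*$ is continuous. This is the stated form.

Let $n=t^{-1/(1-\tau)}$. The terms with $j>Cn$ are at most $e^{-tj/2}$. The other $O(n)$ terms have logarithm $\mathcal U(j)-tj+o(n^\tau)$. Hence $-2\ln m_{\rm s}=\mathcal U^*(t)+o(n^\tau)$.

If $\kappa<1-\omega$, then $\mathcal U$ is a pure power and $\Psi$ is constant. Conversely, suppose that $\Psi$ is constant. Then $\mathcal U^*$ is differentiable, and a maximizer $x_t$ must equal $-d\,\mathcal U^*/dt=ct^{-1/(1-\tau)}$. These points cover $(0,\infty)$, and
$$\mathcal U(x_t)=\mathcal U^*(t)+tx_t=c'x_t^\tau .$$
If $\kappa\ge1-\omega$, it follows that $\Delta_\kappa$ is a pure power. Then $\Delta$ is differentiable with $\Delta'=x^\kappa\Delta_\kappa'$, so it is monotone. This contradicts Lemma 1(iii). ∎

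For $\kappa<1-\omega$ this confirms the formula of [3]. For $1-\omega\le\kappa<\omega$, no constant effective amplitude gives the correct leading term. Related scaling and log-periodic effects for other modulations were studied in [15].

The order of the transition is also affected. Take $S(0)=011111$ and $S(1)=100000$, with $0,1$ coded by $+,-$. Here $\omega=\ln4/\ln6$ and $\Delta(6x)=-4\Delta(x)$, so $\Delta_\kappa$ changes sign. For $1-\omega<\kappa<\omega$ the transition is therefore continuous for *both* signs of $a$.

### 4.2 First gap

Consider $L$ sites with free ends, at $\lambda=1$. Ref. [3] expected $\varepsilon_1\sim1/L$ whenever a relevant perturbation leaves the transition continuous. The actual behaviour is as follows.

**Theorem 3.** *(a) If $\omega>1/2$ and $0<\kappa<\omega$, then for either sign of $a$*
$$\ln(1/\varepsilon_1)=L^{\psi+o(1)},\qquad\psi=\min\Big(\omega-\kappa,\;\frac{\kappa(2\omega-1)}{1-\omega}\Big).$$

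*(b) Suppose that $|\sum_{l\in I}u_l|\le C|I|^{1/2}$ for all intervals, as holds for $\omega<1/2$ and for the Rudin–Shapiro sequence. If $0<\kappa<1/2$, then $\varepsilon_1\asymp L^{-2\kappa}$.*

*Proof.* By the free-fermion solution [16], $\varepsilon_1$ is the smallest singular value of the bidiagonal matrix with diagonal entries $1$ and superdiagonal entries $\lambda_l$. Inverting this matrix and removing alternating signs gives
$$1/\varepsilon_1=\|\Pi\|,\qquad \Pi_{ij}=\lambda_i\cdots\lambda_{j-1}\quad(i\le j\le L),$$
with $\Pi_{ij}=0$ for $i>j$. For $N\le i\le j\le2N$ and $n=j-i$, Eq. (4.1) and summation by parts give
$$\ln\Pi_{ij}\le CN^{-\kappa}n^{\omega'}-cN^{-2\kappa}n .\tag{4.2}$$
Here $\omega'$ is any exponent in $(\omega,1)$ in case (a), and $\omega'=1/2$ in case (b).

(a) The maximum of (4.2) over $n\le N$ is $O(N^{\psi'})$, where $\psi'>0$ is $\psi$ with $\omega$ replaced by $\omega'$. Splitting $[i,j)$ into dyadic pieces gives $\ln\|\Pi\|\le\ln L+CL^{\psi'}$.

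Conversely, let $n=\min(L,L^{\kappa/(1-\omega)})^{1-\epsilon_1}$ and $\epsilon_2\ll\epsilon_1$. By Lemma 1(ii), $[L/2,L)$ contains an interval $[i,j)$ of length at most $n$ on which $\operatorname{sgn}(a)\sum u_l\ge n^{\omega-\epsilon_2}$. Then
$$\ln\Pi_{ij}\ge cL^{-\kappa}n^{\omega-\epsilon_2}-CL^{-\kappa-1}n^{1+\omega+\epsilon_2}-CL^{-2\kappa}n .$$
The middle term accounts for the variation of $l^{-\kappa}$ over the interval. The first term dominates, and its exponent tends to $\psi$ as $\epsilon_1\to0$.

(b) The right side of (4.2) is at most $C-\frac c2N^{-2\kappa}n$. For complete dyadic pieces with large $N$, the constant is absorbed by half of the negative term. At most two pieces are incomplete. Thus
$$\Pi_{ij}\le Ce^{-c'L^{-2\kappa}(j-i)},$$
and the Schur test gives $\|\Pi\|\le CL^{2\kappa}$. For $i\le j$ among the last $\lfloor L^{2\kappa}\rfloor$ sites, $|\ln\Pi_{ij}|\le C$. Testing on the indicator of these sites gives $\|\Pi\|\ge cL^{2\kappa}$. ∎

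Stretched-exponential gaps are familiar for non-decaying modulations [4]. The second expression in $\psi$ arises from the competition between the fluctuations and the $a^2$ drift in (4.2). It controls the gap precisely where the drift alone controls $\ln m_{\rm s}$.

## 5 Discussion

Theorem 1 disproves (1.1) as a general criterion for every $\nu\ge1/2$ other than $\nu=1$.

- For $\nu<1$ and $\omega<1/2$, the perturbation is irrelevant throughout $\kappa_{\rm c}<\kappa<1/\nu-1/2$.
- For $\nu>1$ and $\omega<1-1/(2\nu)$, it is relevant throughout $\max(0,\kappa_{\rm T})<\kappa<1/(2\nu)$.

The two-dimensional Ising model cannot distinguish the criteria, because $1/\nu-1/2=1/(2\nu)$ at $\nu=1$.

The marginal exponent of the chain for $\omega<1/2$ does not depend on the sequence [3]. This universality is not general, since (3.2) involves the whole diffraction measure through $\Sigma$.

Some questions remain open. In the mean-field models we have not treated the border $\kappa=\omega-1+1/\nu$, and parts (b) and (c) of Theorem 1 concern small amplitudes. Theorem 2 leaves aside the exceptional case $\max_{x>0}\mathcal U=0$.

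For finite-dimensional short-range models with $\nu\ne1$, Eq. (1.2) is a conjecture. We expect it whenever the second-order shift of the critical coupling is non-zero. That proviso is needed: for $\lambda_l=\lambda\exp(a u_ll^{-\kappa})$ in the chain, the second sum in (4.1) is absent.

## Appendix A: Substitution sequences

Blocks of level $n$ and type $i$ have length $\Lambda^n(c_i+o(1))$, and each consists of boundedly many blocks of level $n-1$. An interval of length $N$ therefore splits into a bounded number of blocks of each level $n\le\log_\Lambda N+O(1)$, and a bounded number of single signs. Summing $\|v_n\|$ proves Lemma 1(i).

Since the mean is zero, $v_n$ is orthogonal to the positive vector of letter frequencies. It thus has entries of both signs with modulus at least $c\|v_n\|$. By primitivity, every interval of length $C\Lambda^n$ contains a level-$n$ block of each type. This proves (ii).

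Under (2.1), $\|v_n\|\asymp\vartheta^n$, so both estimates hold with $\epsilon=0$. The $k$-th block of level $n$ ends at $\Lambda^n(x_k+o(1))$, and $\vartheta^{-n}D$ converges there. Hence $\vartheta^{-n}D(\Lambda^nx)$ converges on the dense set $\{\Lambda^{-j}x_k\}$. The sharp form of (i) makes these functions asymptotically equicontinuous, which gives locally uniform convergence and the scaling relation. The sharp form of (ii) gives increments of $\Delta$ of both signs in every interval.

## Appendix B: The corrector

### B.1 Proof of Lemma 3

Let $\mathcal Lf(l)=\sum_kJ(k)[f(l)-f(l+k)]$ on $\mathbb Z$. We use $J(k)\le C|k|^{-1-s}$ and
$$\sum_{|k|\le n}|k|^rJ(k)\le Cn^{r-s}\qquad(r>s,\ \text{or } r=s=2).\tag{B.1}$$

*Construction.* Take a smooth even function $\rho$, non-increasing on $[0,\infty)$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. On $[-\pi,\pi]$ put $\rho_0=1$ and $\rho_j(q)=\rho(2^jq)$ for $j\ge1$. We write $\rho_j*u$ for the action of this Fourier multiplier.

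Let $\mathcal K_j$ be the kernel of $(\rho_j-\rho_{j+1})/h$, and $w_j=\mathcal K_j*u$. This multiplier is supported where $|q|\asymp2^{-j}$. Three integrations by parts bound the finite differences of its kernel:
$$|\nabla^r\mathcal K_j(x)|\le C2^{j(s-1-r)}(1+2^{-j}|x|)^{-3},\qquad r=0,1,2.$$
The kernel of $\rho_j$ obeys the same bounds without the factor $2^{js}$. Sum by parts, using Lemma 1(i) with the exponent $\alpha+1-s\in(\omega_+,1)$. This gives
$$|w_j|\le C2^{j\alpha},\qquad|\nabla w_j|\le C2^{j(\alpha-1)},\qquad|\rho_j*u|\le C2^{j(\alpha-s)} .\tag{B.2}$$
Also $\mathcal Lw_j=(\rho_j-\rho_{j+1})*u$.

Take a smooth $\theta$ with $\theta=0$ on $(-\infty,1/2]$ and $\theta=1$ on $[1,\infty)$. Define
$$\chi=\sum_{j\ge0,\;2^j\le L}A_jw_j,\qquad A_j(l)=a\,l^{-\kappa}\theta(2^{-j}l).$$
All sums over $j$ below are restricted to $2^j\le L$. Only $2^j\le2\ell$ contribute at $l$, so
$$|\chi(l)|\le\sum_j|A_j(l)|\,\|w_j\|_\infty\le C\eta l^{-\delta}.\tag{B.3}$$

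*Increments.* If $\sigma=1$, put $b=1$. Otherwise choose $\max(0,s-1)<b<\min(\alpha,1)$, with $b>\sigma$ when $\alpha>\sigma$. In all cases $b<\alpha$ and $b\le1$, so (B.2) gives
$$\sum_{2^j\le3\ell}|w_j(l+k)-w_j(l)|\le C\ell^\alpha\min(1,|k|/\ell)^b .\tag{B.4}$$
Call $k$ *near* if $|k|\le l/2$, and *far* otherwise. For near $k$ only $2^j\le3\ell$ occur, and $|A_j(l+k)-A_j(l)|\le C|a|l^{-\kappa-1}|k|$. Therefore
$$|d_k|\le C\eta l^{-\delta}\min(1,|k|/\ell)^b .\tag{B.5}$$

*Linear term.* Write $g=g_p$ and $B_j=gA_j$, extended by zero to $l\le0$. Direct expansion gives
$$Q[ge^\chi]=\frac{H_0g}{g}-V-W+\frac{\mathcal L(g\chi)}g-\chi\,\frac{H_0g}g .$$
The last term is $O(\eta l^{-\delta-s})$. Moreover,
$$\frac{\mathcal L(g\chi)}g=\sum_jA_j\mathcal Lw_j-\frac1{g(l)}\sum_{j,k}J(k)\,[B_j(l+k)-B_j(l)]\,w_j(l+k).\tag{B.6}$$
In the first sum, $\theta=1$ for $2^j\le\ell$, and there is at most one further term. By telescoping and (B.2), this sum equals
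$$V+O(|a|l^{-\kappa}\ell^{\alpha-s})=V+O(\eta l^{-\delta}\ell^{-s}).$$

By (B.3), the far part of the second term in (B.6) is at most
$$C\eta\,l^{-p}\sum_{k\ \rm far}J(k)\big[(l+k)^{p-\delta}\mathbf 1_{l+k\ge1}+l^{p-\delta}\big]\le C\eta l^{-\delta-s},$$
because $-1<p-\delta<s$.

For near $k$, Taylor's formula gives
$$B_j(l+k)-B_j(l)=kB_j'(l)+O(|a|k^2l^{p-\kappa-2}),\qquad |B_j'|\le C|a|l^{p-\kappa-1}.$$
The remainder contributes $O(\eta l^{-\delta-s})$, by (B.1) and (B.2). In the main term we pair $k$ with $-k$ and use (B.4). The result is at most
$$C\eta\,l^{-\delta-1}\ell^{-b}\sum_{0<k\le l}k^{1+b}J(k)\le C\eta\,l^{-\delta}\ell^{-b}l^{b-s}\le C\eta\,l^{-\delta}\ell^{-s}.$$
This proves (3.5).

*Quadratic term.* Since $\chi$ is bounded, $0\le e^{d_k}-1-d_k\le Cd_k^2$. By (B.3), far $k$ contribute $O(\eta^2l^{-2\delta-s})$ to $W$, because $p-2\delta>-1$. If $\alpha>\sigma$, then $2b>s$ or $2b=s=2$. By (B.1) and (B.5), near $k$ then contribute $O(\eta^2l^{-2\delta}\ell^{-s})$. ∎

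### B.2 Proof of Lemma 4

*Case $\sigma<1$.* Choose $\max(0,s-1+\omega_+)<\alpha<\sigma$. Apply Lemma 3 with $L=\infty$, $\eta=|a|$ and $\delta=\sigma-\alpha<1/2$. Since $0<\alpha<1$, summing (B.2) over $j$ improves (B.5) to
$$|d_k|\le C|a|\,l^{-\sigma}|k|^\alpha\qquad(k\text{ near}).\tag{B.7}$$
As $2\alpha<s$, the series $\sum_kJ(k)|k|^{2\alpha}$ converges. Hence $W\le Ca^2l^{-s}$, and $f_0=g_{\sigma/2}e^\chi$ proves (i).

Define
$$Y_k(l)=\sum_{j\ge0}[w_j(l+k)-w_j(l)],\qquad E(l)=\tfrac12\sum_kJ(k)Y_k(l)^2 .$$
By (B.2), $|Y_k|\le C|k|^\alpha$ and both series converge uniformly in $l$. So $E$ is regular. The spectral theorem and monotone convergence give
$$\langle E\rangle=\tfrac12\sum_kJ(k)\int\frac{|e^{ikq}-1|^2}{h(q)^2}\,d\mu(q)=\Sigma .$$
In particular $\Sigma$ is finite. It is positive because $h$ is bounded.

For fixed $k$, (B.2) gives $l^\sigma d_k=aY_k(l)+O(l^{\alpha-1})$. Far $k$ contribute $o(l^{-s})$ to $W$. Dominated convergence with (B.7) therefore yields
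$$l^sW(l)=a^2E(l)+o(1).$$

It remains to replace $E$ by its mean. Unique ergodicity gives $\|\rho_n*(E-\Sigma)\|_\infty\to0$. Apply the smooth multiplier $(1-\rho_n)/h$ to $E-\Sigma$, with $n$ large. This produces a bounded sequence $\xi$ with $|\mathcal L\xi-(E-\Sigma)|\le\epsilon/2$. Replace $\chi$ by $\chi+a^2l^{-s}\xi$.

The near increments change by $O(l^{-s})=o(l^{-\sigma})$, and the new corrector is still $O(l^{-\delta})$. So the asymptotic form of $W$ is unchanged. The part of $Q$ that is linear in the corrector gains
$$-a^2l^{-s}\sum_{k>-l}J(k)\frac{g(l+k)}{g(l)}\Big[\Big(\frac l{l+k}\Big)^s\xi(l+k)-\xi(l)\Big]=a^2l^{-s}\,[\mathcal L\xi(l)+o(1)].$$
Here near $k$ are handled by dominated convergence, and far $k$ contribute $O((l^{-s}+l^{-1-p})\ln l)$ to the sum. Combining this with (3.4) and (3.5) proves (ii).

*Case $\sigma=1$.* Now $\omega<0$, so $D$ is bounded. By the Gottschalk–Hedlund theorem [17], bounded sums of a continuous function on a minimal system make it a continuous coboundary. Thus $u_l=\phi_l-\phi_{l-1}$, where $\phi=D-\langle D\rangle$ is regular. It follows that $\Sigma=\langle\phi^2\rangle/\gamma\in(0,\infty)$.

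Put $z_l=p-a\phi_l/\gamma$. For a bounded sequence $\xi$, choose a positive $f$ such that, for large $l$,
$$\frac{f(l+1)}{f(l)}=1+\frac{z_l}l+\frac{\xi_l}{l^2}.$$
Then $f=l^{p+o(1)}$, since $\langle z\rangle=p$. Expanding in $1/l$, the term $V$ cancels and
$$Q[f]=\gamma l^{-2}\big[z_{l-1}-z_{l-1}^2-(\xi_l-\xi_{l-1})\big]+O(l^{-3}).$$
The mean of $\gamma(z-z^2)$ is $\gamma\Phi(p)-a^2\Sigma$.

A regular sequence differs from its moving average by the increment of a bounded sequence, and long moving averages are uniformly close to the mean. So $\xi$ can be chosen to make the bracket uniformly close to its mean. This proves (ii).

For (i), take $p=1/2$ and $\xi=0$, and use the same ratios for all $l\ge1$. The same expansion gives $Q[f]=H_0g_{1/2}/g_{1/2}+O(|a|l^{-2})$ uniformly in $l$. This is at least $cl^{-2}$ for small $|a|$. ∎

## References

1. H.J. Hilhorst, J.M.J. van Leeuwen, Phys. Rev. Lett. **47**, 1188 (1981).
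2. R. Cordery, Phys. Rev. Lett. **48**, 215 (1982); T.W. Burkhardt, ibid. **48**, 216 (1982).
3. L. Turban, Eur. Phys. J. B **11**, 273 (1999), arXiv:cond-mat/9811386.
4. J.M. Luck, J. Stat. Phys. **72**, 417 (1993); Europhys. Lett. **24**, 359 (1993).
5. L. Turban, D. Karevski, F. Iglói, J. Phys. A **32**, 3907 (1999); L. Turban, arXiv:cond-mat/0110403.
6. P.E. Berche, B. Berche, J. Phys. A **30**, 1347 (1997).
7. D. Damanik, D. Hundertmark, R. Killip, B. Simon, Commun. Math. Phys. **238**, 545 (2003).
8. D. Damanik, D. Hundertmark, B. Simon, J. Funct. Anal. **205**, 357 (2003); D. Damanik, R. Killip, Acta Math. **193**, 31 (2004).
9. V.G. Maz'ya, I.E. Verbitsky, Acta Math. **188**, 263 (2002); Ann. Inst. Fourier **54**, 317 (2004).
10. A. Bensoussan, J.-L. Lions, G. Papanicolaou, *Asymptotic Analysis for Periodic Structures* (North-Holland, 1978).
11. J.-M. Dumont, A. Thomas, Theor. Comput. Sci. **65**, 153 (1989); B. Adamczewski, Ann. Inst. Fourier **54**, 2201 (2004).
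12. M. Queffélec, *Substitution Dynamical Systems: Spectral Analysis*, Lecture Notes in Mathematics 1294 (Springer, 1987).
13. K. Bogdan, B. Dyda, Math. Nachr. **284**, 629 (2011); F. Štampach, J. Waclawek, arXiv:2608.26936.
14. I. Peschel, Phys. Rev. B **30**, 6783 (1984).
15. F. Iglói, L. Turban, Europhys. Lett. **27**, 91 (1994); D. Karevski, L. Turban, arXiv:cond-mat/9604038.
16. E. Lieb, T. Schultz, D. Mattis, Ann. Phys. (N.Y.) **16**, 407 (1961); P. Pfeuty, ibid. **57**, 79 (1970).
17. W.H. Gottschalk, G.A. Hedlund, *Topological Dynamics* (American Mathematical Society, 1955).
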